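\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lall}{L_{\mathrm{all}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arccosh}{arccosh}

\title{Increasing subsequences and long permutations\\ in randomly labelled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Ulam's problem to first order for all rooted trees. Label the nodes of a tree $T$ at random, and let $L(T)$ be the length of the longest increasing subsequence along a path from the root. We show that $L(T)$ is asymptotic to a deterministic quantity $\Lambda(T)$, given by a variational formula, uniformly over all trees whose height $h$ tends to infinity. We also show that the variance of $L(T)$ is $O(h^{1/3}\ln^{4/3}h)$, whatever the size and shape of the tree. The exponent $1/3$ is best possible. For conditioned Galton--Watson trees the fluctuations follow the Tracy--Widom law.

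When $\Lambda(T)$ is much larger than $\sqrt h$, we prove that all permutations have the same sharp threshold: every permutation slightly shorter than $\Lambda(T)$ occurs, and any given one slightly longer is unlikely to. In complete binary trees and split trees of size $n$ the threshold is $\ln n/(\ln\ln n-2\ln\ln\ln n+O(1))$.
\end{abstract}

\section{Introduction and statement of results}

This paper has two main results, and both hold for every rooted tree. Theorem~\ref{thm.lln} gives the length of the longest increasing subsequence in a random labelling to first order, with the exact constant. Theorem~\ref{thm.conc} shows that, up to a logarithmic factor, this length fluctuates no more than it does in a path of the same height. After stating these we turn to conditioned Galton--Watson trees, and then to other permutations and to split trees. We write \emph{whp} for `with probability tending to one'. The letters $c$ and $C$ denote positive constants which may change from line to line.

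\subsection{Increasing subsequences in labelled trees}

Let $T$ be a finite rooted tree. Write $u<v$ if $u$ is a proper ancestor of $v$, and $T_v$ for the subtree rooted at $v$. The depth of $v$ is $d(v)$, the root having depth $0$, and $h=1+\max_v d(v)$ is the number of levels. The nodes are labelled uniformly at random. Only the relative order of the labels matters, so we take them to be independent uniform variables $U_v$ on $[0,1]$.

A permutation $\alpha$ of length $k$ \emph{occurs} on a chain $v_1<\dots<v_k$ if $U_{v_1},\dots,U_{v_k}$ are in the same relative order as $\alpha$. Let $R(\alpha,T)$ be the number of such chains. Cai et al.~\cite{CHJJS} found the cumulants and limit laws of the number of inversions $R(21,T)$. Albert, Holmgren, Johansson and Skerman~\cite{AHJS} found the asymptotic cumulants of $R(\alpha,T)$ for each fixed $\alpha$ in complete binary trees and split trees. Labelled forests in which a permutation does not occur were enumerated by Anders and Archer~\cite{AA}.

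We let the length of $\alpha$ grow, and ask when $R(\alpha,T)$ drops to zero. The basic quantity is
\[
L(T)=\max\{k: R(12\ldots k,T)>0\}.
\]
Increasing chains of \emph{consecutive} nodes have been studied as runs~\cite{LP} and as accessibility percolation~\cite{NK,RZ}, but we know of no earlier asymptotics for $L(T)$ except when $T$ is a path. In that case finding $L(T)$ is Ulam's problem. To state what we use of its solution, define for $k,a\ge0$
\begin{equation}\label{eq.J}
J(k,a)=\sup_{\theta\ge0}\big(\theta k-2a\sinh(\theta/2)\big).
\end{equation}
Thus $J(k,a)=0$ for $k\le a$, and $J(k,a)=2k\arccosh(k/a)-2\sqrt{k^2-a^2}$ for $k>a>0$.

\begin{theorem}\label{thm.path}
Let $L_N$ be the length of the longest increasing subsequence of a uniformly random permutation of length $N$.
\begin{enumerate}
\item[(a)] \textup{(Logan and Shepp~\cite{LS}, Vershik and Kerov~\cite{VK})} $L_N/\sqrt N\to2$ in probability.
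\item[(b)] \textup{(Baik, Deift and Johansson~\cite{BDJ})} $(L_N-2\sqrt N)/N^{1/6}$ converges, in distribution and with all moments, to the GUE Tracy--Widom variable $\chi$. Also $\pr(L_N\le2\sqrt N-yN^{1/6})\le Ce^{-cy^3}$ for all $N\ge1$ and $y\ge0$.
\item[(c)] \textup{(Sepp\"al\"ainen~\cite{Sep}, Deuschel and Zeitouni~\cite{DZ})} For $y\ge2$ we have $N^{-1/2}\ln\pr(L_N\ge y\sqrt N)\to-J(y,2)$. The same holds if the length of the permutation is Poisson with mean $N$.
\end{enumerate}
\end{theorem}

\subsection{Arbitrary trees}

In a tree with many branches, some branch will realise a large deviation. How large it can be depends on where the branching takes place, and the following definition keeps track of this.

A \emph{schedule} of depth $m<h$ is a sequence $(\kappa_d,\tau_d)_{d=0}^m$ with $0\le\kappa_d\le1$, $\tau_d\ge0$ and $\sum_d\tau_d\le1$. It is a plan to collect nodes at rate $\kappa_d$ at depth $d$ while spending a length $\tau_d$ of the label range. Its \emph{value} is $\sum_d\kappa_d$, and its \emph{cost} up to depth $d$ is
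\[
\Gamma_d=\sum_{i=0}^dJ(\kappa_i,2\sqrt{\tau_i}).
\]
Informally, a given path keeps to the plan until depth $d$ with probability about $e^{-\Gamma_d}$. A \emph{cutset} is a set $\Pi$ of nodes of depth at most $m$ that meets every path from the root to depth $m$. The schedule is \emph{admissible} if
\begin{equation}\label{eq.cut}
\sum_{v\in\Pi}e^{-\Gamma_{d(v)}}\ge1\qquad\text{for every cutset }\Pi .
\end{equation}
Define $\Lambda(T)$ to be the supremum of the values of all admissible schedules, of any depth.

\begin{theorem}\label{thm.lln}
As $h\to\infty$, uniformly over all rooted trees $T$ with $h$ levels,
\[
\E L(T)=(1+o(1))\Lambda(T)\qquad\text{and}\qquad L(T)/\Lambda(T)\to1\text{ in probability}.
\]
\end{theorem}

The schedule $\kappa_d=2/\sqrt h$, $\tau_d=1/h$ costs nothing, so $\Lambda(T)\ge2\sqrt h$ whenever $h\ge4$. Equality holds for the path. At the other extreme, $\Lambda(T)$ can be of order $h$.

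The formula can be made more explicit for \emph{spherically symmetric} trees, those in which the number of children of a node depends only on its depth. Put $s(\theta)=\sinh(\theta/2)/(\theta/2)$.

\begin{cor}\label{cor.sym}
Let $T$ be spherically symmetric, with $b_d$ children for each node of depth $d-1$. If $h\to\infty$ and $\ln|T|=o(\sqrt h\ln h)$, then
\begin{equation}\label{eq.dual}
\E L(T)\sim\inf_{0<\theta_0\le\dots\le\theta_{h-1}}\bigg\{\sum_{d=1}^{h-1}\frac{\ln b_d}{\theta_d}+2\Big(\sum_{d=0}^{h-1}s(\theta_d)^2\Big)^{1/2}\bigg\}.
\end{equation}
\end{cor}

For example, fix $\beta>0$ and let $T$ have a single branching node, with $\lfloor e^{\beta\sqrt h}\rfloor$ children. If this node is the root, then $L(T)/\sqrt h\to\inf_\theta\{\beta/\theta+2s(\theta)\}$. If it is at depth $\lfloor h/2\rfloor$, the limit is $\inf_\theta\{\beta/\theta+(2+2s(\theta)^2)^{1/2}\}$, which is strictly smaller. At these lengths the two trees have the same $\E R(12\ldots k,T)$ up to a factor $e^{o(\sqrt h)}$, so the expected counts do not determine $L(T)$.

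Our second main result bounds the fluctuations.

\begin{theorem}\label{thm.conc}
There is an absolute constant $C$ such that, for every rooted tree $T$ with $h\ge3$ levels and every $x\ge\ln h$,
\[
\pr\Big(|L(T)-\E L(T)|>C\big(h^{1/6}x^{2/3}+x\big)\Big)\le e^{-x}.
\]
In particular $\Var L(T)=O(h^{1/3}\ln^{4/3}h)$, uniformly in $T$.
\end{theorem}

\begin{rem}
The path has variance of order $h^{1/3}$, so the exponent cannot be lowered. We do not know whether the logarithm can be removed. General concentration inequalities for configuration functions~\cite{Tal,BLM} give only $\Var L(T)\le\E L(T)$, a bound which ranges from order $\sqrt h$ to order $h$. Applying Theorem~\ref{thm.path} to each branch does not suffice either, because the number of branches is not bounded in terms of $h$.
\end{rem}

\begin{rem}
Several ideas in the proofs come from branching random walks. The use of cutsets, flows and a weighted second moment is due to Lyons~\cite{Lyons} and Lyons and Pemantle~\cite{LyP}. Formulas like \eqref{eq.dual}, with a monotone parameter, are familiar from the generalised random energy model~\cite{BK} and time-inhomogeneous branching random walks~\cite{Mal}. Dekking and Host~\cite{DH} obtained concentration by comparing a tree with its disjoint subtrees. Their argument needs a self-similar tree. For Theorem~\ref{thm.conc} we instead stop each branch at the first node where it becomes atypical.
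\end{rem}

\subsection{Conditioned Galton--Watson trees}

Let $T_n$ be a Galton--Watson tree conditioned to have $n$ nodes, whose offspring distribution has mean $1$ and variance $\sigma^2\in(0,\infty)$. As usual, $n$ is restricted to the sizes that have positive probability. With Poisson offspring, the labelled tree is uniform among the $n^{n-1}$ rooted trees on $\{1,\dots,n\}$. Let $h_n$ be the number of levels of $T_n$, and let $\mathbf e$ be a standard Brownian excursion.

\begin{theorem}\label{thm.gw}
As $n\to\infty$,
\[
\bigg(\frac{h_n}{\sqrt n},\ \frac{L(T_n)-2\sqrt{h_n}}{h_n^{1/6}}\bigg)\xrightarrow{\ d\ }\Big(\frac2\sigma\max\mathbf e,\ \chi\Big),
\]
where $\chi$ is a GUE Tracy--Widom variable independent of $\mathbf e$. In particular $n^{-1/4}L(T_n)$ converges in distribution to $(8\max\mathbf e/\sigma)^{1/2}$.
\end{theorem}

\subsection{Other permutations and split trees}

The next theorem transfers results from one permutation to all the others.

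\begin{theorem}\label{thm.all}
Let $T$ have $h$ levels, let $k^2>h$, and put $j=\lceil10k/\ln(k^2/h)\rceil$. Suppose that some permutation of length $k$ occurs in $T$ with probability at least $2^{-k}$. Then, with probability at least $1-\exp(-e^k)$, all permutations of length at most $k-j$ occur in $T$ simultaneously.
\end{theorem}

\begin{cor}\label{cor.threshold}
Consider any sequence of rooted trees with $h\to\infty$, and write $\Lambda=\Lambda(T)$.
\begin{enumerate}
\item[(a)] There are absolute constants $c,C>0$ such that, uniformly in $\alpha$, the probability $\pr(R(\alpha,T)>0)$ tends to $1$ for $|\alpha|\le c\Lambda$ and to $0$ for $|\alpha|\ge C\Lambda$.
\item[(b)] Suppose $\Lambda/\sqrt h\to\infty$ and fix $\eps>0$. Then whp all permutations of length at most $(1-\eps)\Lambda$ occur. Each permutation of length $k\ge(1+\eps)\Lambda$ occurs with probability less than $2^{-k}$, once $h$ is large.
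\end{enumerate}
\end{cor}

Let $\Lall(T)$ be the largest $k$ such that all permutations of length $k$ occur. Part (b) gives $\Lall(T)/L(T)\to1$ in probability whenever $\Lambda/\sqrt h\to\infty$. For the path, the comparison of $\Lall$ with $L$ was raised by Alon (see~\cite{Arr}) and studied by He and Kwan~\cite{HK}. Theorem~\ref{thm.all} gives no information in that case.

Finally we consider the split trees of Devroye~\cite{Dev}, which include binary search trees, $m$-ary search trees and quadtrees. We use the model and assumptions of~\cite{AHJS}. The nodes are bags holding $n$ balls in all, and it is the balls that are labelled. One ball precedes another if its bag is a proper ancestor of the other's bag, and $R$, $L$ and $\Lall$ refer to chains of balls. We need only three facts. Each bag has at most $b$ children; each bag holds between $1$ and $s$ balls; and whp there are at most $K\ln n$ levels~\cite[Proposition~3.1]{AHJS}. Here $b$, $s$ and $K$ are constants of the model.

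\begin{theorem}\label{thm.split}
Let $T_n$ be a complete binary tree with $n$ nodes or a split tree with $n$ balls. There is a constant $C$ such that whp
\[
\frac{\ln n}{\ln\ln n-2\ln\ln\ln n+C}\le\Lall(T_n)\le L(T_n)\le\frac{\ln n}{\ln\ln n-2\ln\ln\ln n-C}.
\]
\end{theorem}

\section{Increasing subsequences in the path}\label{sec.path}

In this section we put Theorem~\ref{thm.path} into the uniform forms that we need. By \eqref{eq.J}, the function $J$ is nondecreasing in $k$, nonincreasing in $a$, homogeneous of degree one and subadditive in $(k,a)$. Since $\ln z\le\arccosh z\le\ln2z$,
\begin{equation}\label{eq.Jlog}
2k\big(\ln(k/a)-1\big)\le J(k,a)\le2k\ln(2k/a)\qquad(k\ge a>0).
\end{equation}
Since $2\sinh(\theta/2)\le\theta+\theta^3$ for $0<\theta\le1$,
\begin{equation}\label{eq.Jlin}
k\le a+a\theta^2+J(k,a)/\theta\qquad(0<\theta\le1).
\end{equation}

For a set of nodes $S$ and an interval $I$, let $L(S,I)$ be the length of the longest increasing chain in $S$ with all labels in $I$. If $S$ is a path with $\ell$ nodes and $|I|=\tau$, we denote this variable by $\lambda(\ell,\tau)$. It is distributed as $L_N$ with $N$ binomial with parameters $\ell$ and $\tau$.

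\begin{lem}\label{lem.tails}
Let $\ell\ge1$, $0<\tau\le1$ and $a=2\sqrt{\ell\tau}$.
\begin{enumerate}
\item[(a)] For all $k\ge0$, $\pr(\lambda(\ell,\tau)\ge k)\le2e^{-J(k,a)}$.
\item[(b)] For each $\eps\in(0,1)$ there is a constant $C_\eps$, depending only on $\eps$, such that for $0\le k\le\ell$
\[
\pr\big(\lambda(\ell,\tau)\ge(1-\eps)k-C_\eps\big)\ge\tfrac14e^{-J(k,a)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $L^*(A)$ be the length of the longest increasing chain of a unit Poisson process in a square of area $A$. A square of area $i^2A$ contains $i$ squares of area $A$ along its diagonal, so
\[
\pr(L^*(i^2A)\ge ik)\ge\pr(L^*(A)\ge k)^i.
\]
Letting $i\to\infty$ and using Theorem~\ref{thm.path}(c) gives $\pr(L^*(A)\ge k)\le e^{-J(k,2\sqrt A)}$. Now replace the number of nodes $\ell$ by a Poisson variable of mean $\ell$. This turns $\lambda(\ell,\tau)$ into $L^*(\ell\tau)$, and the Poisson variable is at least $\ell$ with probability at least $1/2$. Part (a) follows.

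(b) We may assume $k\ge C_\eps$. Put $z=k/a$, and let $z_0$ be large in terms of $\eps$.

Suppose first that $z\ge z_0$. Let $j=\lfloor(1-\eps)k\rfloor$. Cut the path into $j$ segments of at least $\ell/(2j)$ nodes each, and cut the interval into $j$ equal parts. The $i$-th segment has a label in the $i$-th part with probability at least $1-\exp(-\ell\tau/(2k^2))\ge(4z)^{-2}$. Hence
\[
\pr(\lambda(\ell,\tau)\ge j)\ge(4z)^{-2(1-\eps)k}\ge e^{-2k(\ln z-1)}\ge e^{-J(k,a)}
\]
by \eqref{eq.Jlog}.

Suppose next that $z<z_0$. Then $a\ge C_\eps/z_0$, which is as large as we wish. With probability at least $1/2$, at least $N=\lfloor\ell\tau\rfloor$ labels fall in the interval. So it is enough to show that $\pr(L_N\ge(1-\eps)k)\ge\frac12e^{-J(k,a)}$. If $(1-\eps)z\le1-\eps/2$, this follows from Theorem~\ref{thm.path}(a). Otherwise $z$ lies in a compact subset of $(1,\infty)$, so $J(k,a)\ge c_\eps a$. The limit in Theorem~\ref{thm.path}(c) holds also for $0\le y<2$, by part (a) of that theorem. It is uniform for bounded $y$, since the functions are monotone and the limit is continuous. Therefore
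\[
-\ln\pr(L_N\ge(1-\eps)k)=J((1-\eps)k,a)+o(a)\le(1-\eps)J(k,a)+o(a)\le J(k,a).\qedhere
\]
\end{proof}

\begin{lem}\label{lem.uniform}
There is an absolute constant $C_0$ with the following property. Let $h\ge3$, $x\ge\ln h$ and
\[
\Delta(h,x)=C_0\big(h^{1/6}x^{2/3}+x\big).
\]
Let $P$ be a path with at most $h$ nodes, and let $P_d$ consist of its first $d$ nodes. With probability at least $1-e^{-x}$,
\[
\big|L(P_d,I)-2\sqrt{d|I|}\big|\le\Delta(h,x)\qquad\text{for all $d$ and all intervals }I\subseteq[0,1].
\]
\end{lem}

\begin{proof}
Rounding the endpoints of $I$ inwards or outwards to multiples of $1/h$ changes $a=2\sqrt{d|I|}$ by at most $3$. By monotonicity we therefore need to treat only $h(h+1)^2$ pairs $(d,I)$. Fix one, and let $y\ge1$.

Apply \eqref{eq.Jlin} with $\theta=\min(1,y^{1/3}h^{-1/6})$. As $a\le2\sqrt h$, Lemma~\ref{lem.tails}(a) gives
\[
\pr\big(L(P_d,I)>a+3h^{1/6}y^{2/3}+y\big)\le2e^{-y}.
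\]
The number $N\le h$ of labels of $P_d$ in $I$ is binomial with mean $a^2/4$. By Chernoff's bound, $\pr(2\sqrt N<a-2\sqrt y)\le e^{-y/2}$. Conditioning on $N$ and using Theorem~\ref{thm.path}(b),
\[
\pr\big(L(P_d,I)<a-2\sqrt y-h^{1/6}y^{1/3}\big)\le Ce^{-cy}.
\]
Take $y$ to be a large constant multiple of $x$ and sum over the pairs $(d,I)$.
\end{proof}

\section{Concentration in an arbitrary tree}\label{sec.conc}

In this section we prove Theorem~\ref{thm.conc}. For each node $w$ we replace the contribution of the ancestors of $w$ by its typical value. The resulting variables are independent along each level. We then show that $L(T)$ is close to the largest value which several of the variables on one level are expected to reach.

\begin{proof}[Proof of Theorem~\ref{thm.conc}]
Fix $x\ge\ln h$ and let $\Delta=\Delta(h,5x)$. Let $P_w$ be the set of the $d(w)$ proper ancestors of $w$. Call $w$ \emph{good} if
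\[
\big|L(P_w,[0,t])-2\sqrt{d(w)t}\big|\le\Delta\qquad\text{for all }t\in[0,1],
\]
and \emph{bad} otherwise. The root is good. Call $w$ \emph{first bad} if it is bad and all its proper ancestors are good. The probability of this depends only on $d(w)$, and we denote it by $p_{d(w)}$. By Lemma~\ref{lem.uniform}, applied to a longest path,
\begin{equation}\label{eq.bad}
\sum_dp_d\le e^{-5x},
\end{equation}
and each node is bad with probability at most $e^{-5x}$. Define
\[
Y_w=\sup_{0\le t\le1}\Big(2\sqrt{d(w)t}+L(T_w,(t,1])\Big),\qquad S(k)=\max_d\sum_{w:\,d(w)=d}\pr(Y_w\ge k).
\]
The variable $Y_w$ depends only on the labels in $T_w$. Let $k_1=\sup\{k\in\mathbb R:S(k)\ge2x\}$, where $\sup\emptyset=-\infty$, and let $k_0=\max(k_1,2\sqrt h)$.

\emph{Lower bound.} Suppose $k_0=2\sqrt h$, and fix a deepest node. If it is good, then $L(T)\ge2\sqrt{h-1}-\Delta\ge k_0-\Delta-2$.

Suppose instead that $k_0=k_1$. Then some level $d$ has $\sum_{d(w)=d}\pr(Y_w\ge k_0-1)\ge2x$. The variables $Y_w$ on this level are independent, so with probability at least $1-e^{-2x}$ one of them is at least $k_0-1$. Choose the first such $w$ in some fixed order. This choice is independent of the labels at depths less than $d$, so the chosen node is bad with probability at most $e^{-5x}$. If it is good, then
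\[
L(T)\ge\sup_t\big(L(P_w,[0,t])+L(T_w,(t,1])\big)\ge Y_w-\Delta\ge k_0-\Delta-1.
\]
In both cases $\pr(L(T)<k_0-\Delta-2)\le e^{-2x}+e^{-5x}$.

\emph{Upper bound.} Suppose $L(T)>k_0+\Delta+2$, and take a root-to-leaf path that carries a longest increasing chain. If its leaf were good we would have $L(T)\le2\sqrt h+\Delta+1$. So the path contains a first bad node $w$. The parent of $w$ is good, and adding one node lengthens an increasing chain by at most one. Hence
\[
L(P_w,[0,t])\le2\sqrt{d(w)t}+\Delta+1\qquad\text{for all }t.
\]
Splitting the chain at $w$ gives $L(T)\le Y_w+\Delta+1$, and so $Y_w\ge k_0+1$.

Whether $w$ is first bad depends only on the labels in $P_w$, and is therefore independent of $Y_w$. Since $S(k_0+1)<2x$, we obtain from \eqref{eq.bad} that
\[
\pr\big(L(T)>k_0+\Delta+2\big)\le\sum_dp_d\sum_{w:\,d(w)=d}\pr(Y_w\ge k_0+1)\le2xe^{-5x}.
\]

As $x\ge1$, the two bounds together give $\pr(|L(T)-k_0|>\Delta+2)\le e^{-x}<1/2$. Hence any median $k_*$ of $L(T)$ is within $\Delta+2$ of $k_0$, and
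\[
\pr\big(|L(T)-k_*|>2\Delta(h,5x)+4\big)\le e^{-x}\qquad\text{for all }x\ge\ln h.
\]
Integrating gives $\E(L(T)-k_*)^2=O(h^{1/3}\ln^{4/3}h)$. This bounds both the variance and $|\E L(T)-k_*|$, and the theorem follows.
\end{proof}

\section{The law of large numbers in an arbitrary tree}\label{sec.lln}

In this section we prove Theorem~\ref{thm.lln} and Corollary~\ref{cor.sym}. Since $\Lambda(T)\ge2\sqrt h$, Theorem~\ref{thm.conc} reduces the convergence in probability to the statement about the mean. We start with the lower bound, as the upper bound needs an additional lemma.

We use the max-flow min-cut theorem in the following form. Given capacities $p(v)\ge0$, consider the measures $\nu$ on the nodes of depth $m$ that satisfy $\nu(T_v)\le p(v)$ whenever $d(v)\le m$. Their largest total mass equals the minimum of $\sum_{v\in\Pi}p(v)$ over cutsets $\Pi$. Thus \eqref{eq.cut} is equivalent to the existence of a probability measure $\mu$ on the nodes of depth $m$ with
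\begin{equation}\label{eq.flow}
\mu(T_v)\le e^{-\Gamma_{d(v)}}\qquad\text{whenever }d(v)\le m.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm.lln}]
Write $\Lambda=\Lambda(T)$ and fix $\eps\in(0,1)$. Take an admissible schedule of value at least $\Lambda-1$, with a measure $\mu$ as in \eqref{eq.flow}.

We first make sure that no level is very expensive. With $\eta=1/\Lambda$, replace $\kappa_d$ by $\kappa_d\sqrt{1-\eta}$ and $\tau_d$ by $(1-\eta)\tau_d+\eta/h$. By the homogeneity and monotonicity of $J$ no cost increases, so \eqref{eq.flow} still holds. The value is now at least $\Lambda-2$, and $\tau_d\ge1/(\Lambda h)$. By \eqref{eq.Jlog} and $h\le\Lambda^2$,
\begin{equation}\label{eq.cheap}
J(\kappa_d,2\sqrt{\tau_d})\le\kappa_d\ln(\Lambda h)\le3\kappa_d\ln\Lambda.
\end{equation}

Cut the levels $0,\dots,m$ into $M\le\sqrt\Lambda+1$ consecutive blocks, so that the $\kappa_d$ in each block sum to at most $\sqrt\Lambda+1$. Let block $j$ have $\ell_j$ levels. Let $k_j$, $t_j$ and $\gamma_j$ be the sums over this block of $\kappa_d$, $\tau_d$ and $J(\kappa_d,2\sqrt{\tau_d})$ respectively. Then $k_j\le\ell_j$, and $\gamma_j=O(\sqrt\Lambda\ln\Lambda)$ by \eqref{eq.cheap}. By Cauchy--Schwarz the numbers $2\sqrt{\tau_d}$ in the block sum to at most $2\sqrt{\ell_jt_j}$. So subadditivity gives $J(k_j,2\sqrt{\ell_jt_j})\le\gamma_j$, and by Lemma~\ref{lem.tails}(b)
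\[
p_j:=\pr\big(\lambda(\ell_j,t_j)\ge(1-\eps)k_j-C_\eps\big)\ge\tfrac14e^{-\gamma_j}.
\]

Let $I_1,\dots,I_M$ be consecutive disjoint subintervals of $[0,1]$ with lengths $t_1,\dots,t_M$. For a node $v$ of depth $m$, let $A_v$ be the following event: for every $j$, the part in block $j$ of the path from the root to $v$ contains an increasing chain of length at least $(1-\eps)k_j-C_\eps$ with labels in $I_j$. Then $\pr(A_v)=\prod_jp_j$. On $A_v$ we can concatenate the chains, so
\[
L(T)\ge k':=(1-\eps)(\Lambda-2)-C_\eps M.
\]

Put $Z=\sum_v\mu(v)\mathbf 1[A_v]/\pr(A_v)$, so that $\E Z=1$. If the last common ancestor of $v$ and $v'$ lies in block $j$, then $\pr(A_v\cap A_{v'})\le\pr(A_v)\prod_{i>j}p_i$. Such $v$ and $v'$ have the same ancestor on the first level of block $j$. By \eqref{eq.flow}, these pairs have $\mu\otimes\mu$-measure at most $e^{-(\gamma_1+\dots+\gamma_{j-1})}$. Hence
\[
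\E Z^2\le\sum_{j=1}^Me^{-(\gamma_1+\dots+\gamma_{j-1})}\prod_{i\le j}p_i^{-1}\le\sum_{j=1}^M4^je^{\gamma_j}.
\]
It follows that $\pr(L(T)\ge k')\ge1/\E Z^2>e^{-x}$, where $x=C\sqrt\Lambda\ln\Lambda\ge\ln h$. Theorem~\ref{thm.conc} now forces
\[
\E L(T)\ge k'-C(h^{1/6}x^{2/3}+x)=(1-\eps-o(1))\Lambda.\qedhere
\]
\end{proof}

For the upper bound we extract a schedule from a long increasing chain. It will satisfy \eqref{eq.flow} only approximately, and the next lemma repairs this.

\begin{lem}\label{lem.slack}
Suppose a schedule of depth $m$ and a probability measure $\mu$ on the nodes of depth $m$ satisfy $\mu(T_v)\le e^{D-\Gamma_{d(v)}}$ whenever $d(v)\le m$, where $D>0$. Then for $0<\theta\le1$,
\[
\Lambda(T)\ge\sum_d\kappa_d-1-D/\theta-2\theta^2\sqrt h.
\]
\end{lem}

\begin{proof}
Let $d^*$ be the first level with $\Gamma_{d^*}\ge D$, or $d^*=m$ if there is none. For $d\le d^*$ replace $\kappa_d$ by $\min(\kappa_d,2\sqrt{\tau_d})$. The new cost up to depth $d$ is zero for $d\le d^*$, and at most $\Gamma_d-D$ for $d>d^*$. So the new schedule satisfies \eqref{eq.flow}. The value lost at level $d^*$ is at most $1$. By \eqref{eq.Jlin}, the value lost at the earlier levels is at most $D/\theta+\theta^2\sum_d2\sqrt{\tau_d}\le D/\theta+2\theta^2\sqrt h$.
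\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm.lln}]
Let $k$ be an integer median of $L(T)$. By considering a longest path we see that $k\ge\sqrt h$ for large $h$. By Theorem~\ref{thm.conc}, $\E L(T)=(1+o(1))k$. So it is enough to show that $\Lambda(T)\ge(1-o(1))k$.

Let $M=\lfloor\sqrt k\rfloor$, and divide $[0,1]$ into $k$ equal cells. Split an increasing chain of $M^2$ nodes into $M$ consecutive pieces of $M$ nodes. The \emph{type} of the chain records, for each $j$, the depth $d_j$ of the last node of piece $j$ and the cell $Q_j$ that contains its label. There are at most $(hk)^M\le k^{3M}$ types. Fix a type such that a chain of this type exists with probability at least $\frac12k^{-3M}$.

Set $d_0=-1$ and let $Q_0$ be the first cell. Block $j$ consists of the $\ell_j=d_j-d_{j-1}\ge M$ levels in $(d_{j-1},d_j]$. Let $I_j$ be the union of the cells from $Q_{j-1}$ to $Q_j$ inclusive. Then $|I_j|\ge1/k$ and $\sum_j|I_j|\le1+M/k$. By \eqref{eq.Jlog},
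\begin{equation}\label{eq.block}
\gamma_j:=J\Big(M,2\sqrt{\ell_j|I_j|}\Big)\le2M\ln k.
\end{equation}

Say that a path \emph{passes} block $j$ if its nodes in that block contain an increasing chain of length $M$ with labels in $I_j$. Different blocks involve different nodes. So by Lemma~\ref{lem.tails}(a), the path from the root to $v$ passes every block $j$ with $d_j\le d(v)$ with probability at most
\[
p(v)=\prod_{j:\,d_j\le d(v)}2e^{-\gamma_j}.
\]
A chain of our type lies on a path to depth $d_M$ which passes all the blocks, and this path meets every cutset. Therefore $\sum_{v\in\Pi}p(v)\ge\frac12k^{-3M}$ for every cutset $\Pi$. By max-flow min-cut there is a probability measure $\mu$ on the nodes of depth $d_M$ with $\mu(T_v)\le2k^{3M}p(v)$.

On the levels of block $j$ put $\kappa_d=M/\ell_j$ and $\tau_d=|I_j|/\ell_j$. By homogeneity, block $j$ has total cost $\gamma_j$. So by \eqref{eq.block}, $\Gamma_d\le\sum_{j:d_j\le d}\gamma_j+2M\ln k$, and hence
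\[
\mu(T_v)\le e^{D-\Gamma_{d(v)}}\qquad\text{with }D=O(\sqrt k\ln k).
\]
To achieve $\sum_d\tau_d\le1$, divide each $\tau_d$ by $1+M/k$ and each $\kappa_d$ by $\sqrt{1+M/k}$. This increases no cost, and leaves a schedule of value $k-O(\sqrt k)$. Lemma~\ref{lem.slack} with $\theta=k^{-1/6}$ gives $\Lambda(T)\ge k-O(k^{2/3}\ln k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.sym}]
Let $E_d=\ln(b_1\cdots b_d)$, with $E_0=0$. The uniform measure is optimal in \eqref{eq.flow}, so a schedule is admissible exactly when $\Gamma_d\le E_d$ for all $d$. Padding with zeros, we may take $m=h-1$. Write $a_d=2\sqrt{\tau_d}$. For $D\ge0$, let $V(D)$ be the supremum of $\sum_d\kappa_d$ over $\kappa_d,a_d\ge0$ subject to
\[
\sum_da_d^2\le4,\qquad\sum_{i\le d}J(\kappa_i,a_i)\le E_d+D\quad(0\le d<h).
\]
This is a convex program. We have dropped the condition $\kappa_d\le1$, so $\Lambda(T)\le V(0)$.

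Give the $d$-th cost constraint a multiplier $\nu_d\ge0$, and put $1/\theta_i=\sum_{d\ge i}\nu_d$. The $\theta_i$ are nondecreasing, and the Lagrangian is unbounded unless they are all finite. By \eqref{eq.J}, $\sup_\kappa(\kappa-J(\kappa,a)/\theta)=a\,s(\theta)$. Maximising over the $a_d$ by Cauchy--Schwarz, we find that the dual function is $D/\theta_0$ plus the expression in braces in \eqref{eq.dual}. Let $\Phi$ be the infimum in \eqref{eq.dual}. Weak duality gives $V(0)\le\Phi$. For $D=1$ the constraints are strictly feasible, so strong duality gives $V(1)\ge\Phi$.

It remains to show that $V(1)\le\Lambda(T)+o(\sqrt h)$. In a feasible solution for $V(1)$, let $k$ be the sum of those $\kappa_d$ which exceed $1$. There are at most $k$ such levels, so their $a_d$ sum to at most $2\sqrt k$. By subadditivity, $J(k,2\sqrt k)\le E_{h-1}+1=o(\sqrt h\ln h)$, and \eqref{eq.Jlog} then gives $k=o(\sqrt h)$. Set these $\kappa_d$ to zero and apply Lemma~\ref{lem.slack} with $D=1$ and $\theta=h^{-1/6}$. Thus $\Phi\sim\Lambda(T)$, and Theorem~\ref{thm.lln} completes the proof.
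\end{proof}

\section{Tracy--Widom fluctuations in Galton--Watson trees}\label{sec.gw}

We prove Theorem~\ref{thm.gw} by showing that a single longest path determines $L(T_n)$ up to a negligible error. We isolate the property of the tree that is needed. Say that a tree with $h$ levels is \emph{pointed} if it has at most $h^3$ nodes, and the last common ancestor of all the nodes of depth at least $h-h^{0.68}$ has depth at least $h-h^{0.95}$.

\begin{lem}\label{lem.pointed}
Let $P$ be a longest root-to-leaf path in a pointed tree $T$. Then $L(T)-L(P)=o(h^{1/6})$ with probability $1-O(1/h)$, uniformly over pointed trees as $h\to\infty$.
\end{lem}

\begin{proof}
Let $w$ be the common ancestor in the definition. It lies on $P$, and $T_w$ has $r\le h^{0.95}$ levels. Put
\[
x=4\ln h,\qquad\Delta=\Delta(h,x),\qquad\Delta'=\Delta(\lceil h^{0.95}\rceil,x)=o(h^{1/6}).
\]
There are at most $h^3$ leaves. So with probability $1-O(1/h)$, the conclusion of Lemma~\ref{lem.uniform} holds with error $\Delta$ on every root-to-leaf path, and with error $\Delta'$ on every path from $w$ down to a leaf. Assume this.

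Let $P'$ be a root-to-leaf path. If $P'$ avoids $w$, it has at most $h-h^{0.68}+1$ nodes. Then for large $h$,
\[
L(P')\le2\sqrt h-h^{0.18}+1+\Delta<2\sqrt h-\Delta\le L(P).
\]
If $P'$ contains $w$, then with $P_w$ the set of proper ancestors of $w$,
\[
L(P')\le\sup_t\Big(L(P_w,[0,t])+2\sqrt{r(1-t)}\Big)+\Delta'\le L(P)+2\Delta'.\qedhere
\]
\end{proof}

\begin{lem}\label{lem.gwpointed}
The conditioned Galton--Watson tree $T_n$ is whp pointed.
\end{lem}

\begin{proof}
By Aldous~\cite{Ald}, the contour function of $T_n$, with time scaled by $2n$ and depth by $\sqrt n$, converges in distribution to $(2/\sigma)\mathbf e$ in the uniform topology. In particular $h=h_n$ is of order $\sqrt n$ in probability, so whp $n\le h^3$.

Let $w$ be the last common ancestor of the nodes of depth at least $h-h^{0.68}$. We first show that whp $|T_w|\le n/2$. Use a coupling in which the contour functions converge almost surely, and recall that $\mathbf e$ attains its maximum at a unique time. Hence all visits to depth $h-o(\sqrt n)$ lie in a time interval of length $o(n)$, throughout which the depth is $h-o(\sqrt n)$. This shows first that $d(w)=h-o(\sqrt n)$. All of $T_w$ is then at such depths, so $|T_w|=o(n)$.

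Put $r=n^{0.47}$ and $y=n^{0.35}$. Call a node a \emph{tie} if it has two children whose subtrees have heights at least $r$ and differing by at most $y$. Suppose $d(w)<h-h^{0.95}$. Then two different children of $w$ have descendants of depth at least $h-h^{0.68}$. Whp $h^{0.68}\le y$ and $h^{0.95}-h^{0.68}-1\ge r$, and in that case $w$ is a tie. So it suffices to show that whp there is no tie whose subtree has at most $n/2$ nodes.

Let $\mathcal T$ be the unconditioned tree, $f$ the offspring generating function, and $q_j$ the probability that $\mathcal T$ has height at least $j$. Kolmogorov's estimate~\cite{KNS} gives $q_j=O(1/j)$. Since $q_{j+1}=1-f(1-q_j)\ge q_j-\sigma^2q_j^2/2$, the height equals $j$ with probability $O(1/j^2)$. The expected number of ordered pairs of distinct children of the root is $\sigma^2$. Hence the root of $\mathcal T$ is a tie with probability $O(r^{-1}\cdot yr^{-2})$.

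Let $S_i$ be a sum of $i$ independent offspring variables. By~\cite[Lemma~5.1]{Jan}, the expected number of nodes $v$ of $T_n$ for which $T_v$ equals a given tree $t$ with $i\le n$ nodes is
\[
n\,\frac{\pr(S_{n-i}=n-i)}{\pr(S_n=n-1)}\,\pr(\mathcal T=t).
\]
By the local limit theorem the ratio is bounded for $i\le n/2$. So the expected number of ties with at most $n/2$ nodes in their subtree is $O(nyr^{-3})=O(n^{-0.06})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gw}]
Given $T_n$, the labels on a longest path form a uniformly random permutation of length $h_n$. By Lemmas~\ref{lem.pointed} and~\ref{lem.gwpointed} and Theorem~\ref{thm.path}(b), the conditional law of $(L(T_n)-2\sqrt{h_n})/h_n^{1/6}$ given $T_n$ converges in probability to the law of $\chi$. This limit does not depend on the tree, and $h_n/\sqrt n$ converges in distribution to $(2/\sigma)\max\mathbf e$ by~\cite{Ald}. The joint convergence follows.
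\end{proof}

\section{Embedding all permutations}\label{sec.all}

In this section we prove Theorems~\ref{thm.all} and~\ref{thm.split} and Corollary~\ref{cor.threshold}. We compare each permutation with a percolation problem that does not depend on the permutation. Declare each node \emph{open} independently with probability $1/k$. Let $X_k(T)$ be the largest number of open nodes on a root-to-leaf path. The next lemma is a tree version of the greedy scan that is standard for paths (see~\cite{HK}).

\begin{lem}\label{lem.greedy}
If $|\alpha|\le k$, then $\pr(R(\alpha,T)>0)\ge\pr(X_k(T)\ge|\alpha|)$. If $|\alpha|=k$, then also $\pr(R(\alpha,T)>0)\le4^k\,\pr(X_k(T)\ge k)$.
\end{lem}

\begin{proof}
Give $v$ the colour $\lceil kU_v\rceil\in\{1,\dots,k\}$, and fix a word of length $i$ in these colours. Going down from the root, match the word greedily along each path. Call $v$ open if its colour is the next letter required after its proper ancestors have been read. If the word is already complete, take the required letter to be $1$. The required letter is determined by the colours above $v$, so the nodes are open independently with probability $1/k$. Greedy matching finds a subsequence whenever one exists. So the word appears on some chain with probability exactly $\pr(X_k(T)\ge i)$.

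If $\alpha$ appears as a word of colours, then it occurs as a permutation. This gives the first bound. Conversely, if $\alpha$ has length $k$ and occurs on a chain, then the colours of the chain are weakly increasing when read in the order prescribed by $\alpha$. There are $\binom{2k-1}{k}\le4^k$ such words, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.all}]
We may assume $j<k$. By Lemma~\ref{lem.greedy}, $\pr(X_k(T)\ge k)\ge8^{-k}$. On this event, take a path with $k$ open nodes and let $w$ be its $(j+1)$-st open node. Then $w$ has $j$ open proper ancestors and $X_k(T_w)\ge k-j$. For a fixed node $w$ these two events are independent.

Put $z=k^2/h$. Then $jk/(eh)\ge10z/(e\ln z)\ge\sqrt z$. So the first event has probability at most
\[
\binom hjk^{-j}\le\Big(\frac{eh}{jk}\Big)^j\le z^{-j/2}\le e^{-5k}.
\]
Consequently $\sum_w\pr(X_k(T_w)\ge k-j)\ge e^{5k}8^{-k}$. There are fewer than $k^2$ levels, so some level contributes at least $e^{5k}8^{-k}k^{-2}\ge e^{2k}$ to this sum. The subtrees rooted on that level are disjoint, and hence
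\[
\pr(X_k(T)<k-j)\le\exp(-e^{2k}).
\]
By Lemma~\ref{lem.greedy}, the probability that some permutation of length $k-j$ fails to occur is at most $k!\exp(-e^{2k})\le\exp(-e^k)$. Every shorter permutation is contained in one of length $k-j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.threshold}]
Let $k_*$ be an integer median of $L(T)$. By Theorem~\ref{thm.lln}, $k_*\sim\Lambda\ge2\sqrt h$.

Apply Theorem~\ref{thm.all} to the increasing permutation of length $k_*$. Whp all permutations of length at most $k_*(1-10/\ln(k_*^2/h))-1$ occur. This proves the first half of (b), and also the first half of (a) when $k_*\ge e^{10}\sqrt h$. If $k_*<e^{10}\sqrt h$, put $k=\lfloor\sqrt h/2\rfloor$. A longest path whp has at least $k$ open nodes, so the first half of (a) follows from Lemma~\ref{lem.greedy}.

Conversely, suppose some permutation of length $k\ge\Lambda$ occurs with probability at least $2^{-k}$. Theorem~\ref{thm.all} then gives $k_*\ge k(1-10/\ln(k^2/h))-1$. For large $h$ this is impossible if $k\ge C\Lambda$ with $C$ large. It is also impossible if $k\ge(1+\eps)\Lambda$ and $\Lambda/\sqrt h\to\infty$.
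\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.split}]
The complete binary tree is the case $b=2$, $s=1$ of what follows. Condition on the tree, and assume $h\le K\ln n$. Write $D=\ln\ln n-2\ln\ln\ln n$. The constants $C_1$ and $C_2$ below depend only on $b$, $s$ and $K$.

\emph{Lower bound.} Keep one ball from each bag. This leaves a randomly labelled tree with at least $n/s$ nodes, and so some level $W$ has $|W|\ge n/(sh)$. Put
\[
k=\Big\lfloor\frac{\ln n}{D+C}\Big\rfloor,\qquad a=\big\lfloor\tfrac12\log_bk\big\rfloor,\qquad p=1-(1-1/k)^a.
\]
For large $n$ we have $a/(2k)\le p\le a/k$, so $b^a\le1/p$ and $\ln(1/p)\le D+C_1$. If $C>C_1$, it follows that $kp^{-k-1}\le|W|$ for large $n$. In particular $|W|\ge b^{ak}$, so $W$ has depth at least $ak$.

Divide the $ak$ levels ending with $W$ into $k$ blocks of $a$ levels, numbered from the top. For $v\in W$, let $A_v$ be the event that the path to $v$ has an open node in each block. Then $\pr(A_v)=p^k$. If the last common ancestor of $v$ and $v'$ lies above all the blocks, then $A_v$ and $A_{v'}$ are independent. If it lies in block $i$, then $\pr(A_v\cap A_{v'})\le p^{2k-i}$. For a given $v$ there are at most $b^{(k-i+1)a}\le p^{-(k-i+1)}$ nodes $v'$ of the latter kind. So $Z=\sum_{v\in W}\mathbf1[A_v]$ satisfies
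\[
\frac{\E Z^2}{(\E Z)^2}\le1+\frac{kp^{-k-1}}{|W|}\le2.
\]
Thus $\pr(X_k\ge k)\ge1/2$. By Lemma~\ref{lem.greedy} and Theorem~\ref{thm.all}, whp $\Lall(T_n)\ge k-O(k/\ln\ln n)$. This is $\ln n/(D+O(1))$, as required.

\emph{Upper bound.} Now let $k=\lceil\ln n/(D-C)\rceil$. Each ball is preceded by at most $sh$ others, so
\[
\E R(12\ldots k,T_n)\le\frac n{k!}\binom{sh}{k-1}\le nk\Big(\frac{e^2sh}{k^2}\Big)^k\le nk\,e^{-k(D-C_2)}\le k\,e^{-k(C-C_2)}.
\]
This tends to zero if $C>C_2$, and then whp $L(T_n)<k$.
\end{proof}

\end{document}
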